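\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Cl}[2]{\mathrm{Cl}_{#1}(#2)}

\begin{document}

\title[Centers of integral group rings of nilpotent groups]
{On Hertweck's theorem on centers of integral group rings of nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ and $G'$ be finite nilpotent groups and $S$ a $G$-adapted ring.
Hertweck proved that every $S$-algebra isomorphism from the center of $SG$ to
the center of $SG'$ is monomial and preserves the character degrees. A simpler
proof is given. Going up the central series, one finds that the coefficients
of the image of a class sum under a normalized isomorphism satisfy
$\sum |a_x|^2=\sum a_x$. They are therefore $0$ or $1$, and the theorem
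follows because no cancellation can occur.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

A problem of S.~D.~Berman asks whether, for a finite group $G$, every
automorphism of the center of $\ZZ G$ permutes the class sums up to sign
(see \cite[Problem~14.2]{Kou} and \cite[Problem~41]{Seh}). According to
\cite{Seh}, A.~A.~Bovdi confirmed this for groups of nilpotency class at most
three. Hertweck \cite{Her} settled the case of all nilpotent groups, in a more
general form. Write $\Cl{S}{G}$ for the center of the group ring $SG$. His
theorem says that if $G$ and $G'$ are nilpotent and $S$ is $G$-adapted, then
every $S$-algebra isomorphism $\Cl{S}{G}\to\Cl{S}{G'}$ is monomial and
preserves the character degrees. The purpose of this note is to give a simpler
proof of that statement (Theorem~\ref{nilthm}).

The proof in \cite{Her}, the only earlier one known to us, is an induction
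along the upper central series $(Z_n)$ and $(Z_n')$ of the two groups. At each
step it constructs an isomorphism between the centers of the group rings of
$G/Z_n$ and $G'/Z_n'$, shows that this isomorphism is again integral, and
applies the Berman--Higman theorem on central torsion units to it. The
information is then lifted back to $G$ by a second induction, on the lengths
of the classes. This uses Kronecker's theorem on roots of unity and compares
two trace identities, one for a class sum and one for an auxiliary element.

We keep the outer induction. We also keep Hertweck's observation that, for a
class $C$ in $Z_{n+1}$ whose sum has image $\sum a_xx$, the induction
hypothesis yields $\sum|a_x|^2=|C|$. Our contribution is to compare this with
the augmentation, which after normalization reads $\sum a_x=|C|$. It follows
that each $a_x$ is $0$ or $1$. Over $\ZZ$ this is just the inequality
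$a^2\geq a$, and for cyclotomic integers one averages over the Galois group
(Lemma~\ref{zeroone}). So the image is a sum of class sums. The same holds for
the inverse isomorphism, and hence there is only one summand. The isomorphisms
for the factor groups, the theorems of Berman--Higman and Kronecker, the second
induction and the second trace identity are no longer needed.

The two preliminary reductions are not new. The normalization in
Section~\ref{Sec:Generals} follows \cite[\S2]{Her}. The passage from adapted
rings to algebraic integers in Section~\ref{Sec:Adapted} is due to Saksonov
\cite{Sak} (see also \cite[\S3]{Her}). Both are proved here in full, so that
only textbook facts about characters are assumed. Section~\ref{Sec:Nilpotent}
contains the induction and the theorem.

Writing a trace as a sum of squares of coefficients is a classical device. It
appears in the class sum correspondence of Berman, Glauberman, Passman and
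Saksonov (see \cite[Theorem~C]{Pas}, \cite{Sak} and \cite[(3.17)]{Isa}).
Related positive forms were used by Weidman \cite{Wei} and Banaschewski
\cite{Ban} to show that the character ring determines the character table.
These results hold for all finite groups, whereas the present method reaches
only the classes in the hypercenter and does not decide Berman's problem in
general.

\section{Generalities}\label{Sec:Generals}

Throughout, $G$ and $G'$ are finite groups, $\zeta$ is a primitive complex
root of unity of order $|G||G'|$, and $R$ is the ring of algebraic integers of
$K=\QQ(\zeta)$. For a subset $X$ of either group, $\widehat{X}$ denotes the sum
of its elements. The \emph{class sums} $\widehat{C}$, where $C$ runs over the
conjugacy classes, are a basis of the center of the group ring over any
commutative ring. For $u=\sum a_gg$ in $KG$ or $KG'$ put
\[
\varepsilon(u)=\sum a_g,\qquad \varepsilon_1(u)=a_1,\qquad
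u^{\circ}=\sum\overline{a_g}\,g^{-1}.
\]
Thus $\varepsilon_1(uu^{\circ})=\sum|a_g|^2$. Isomorphisms are written on the
right.

We recall the following from \cite[Chapters~2 and~3]{Isa}. The primitive
idempotents $e_\chi$ of $\Cl{K}{G}$ are indexed by the irreducible characters
$\chi$ of $G$ and form a $K$-basis. If $C$ is the class of $g$, then
\begin{equation}\label{idem}
e_\chi=\frac{\chi(1)}{|G|}\sum_{h\in G}\chi(h^{-1})h,\qquad
\widehat{C}=\sum_\chi\omega_\chi(g)e_\chi,\qquad
\omega_\chi(g)=\frac{|C|\chi(g)}{\chi(1)}\in R .
\end{equation}

Let $\varphi\colon\Cl{R}{G}\to\Cl{R}{G'}$ be an $R$-algebra isomorphism. Its
$K$-linear extension satisfies $e_\chi\varphi=e_{\chi'}$ for a bijection
$\chi\mapsto\chi'$ between the irreducible characters of $G$ and of $G'$. The
conjugate-linear map $\circ$ fixes all $e_\chi$ and $e_{\chi'}$, and so
\begin{equation}\label{circ}
(z^{\circ})\varphi=(z\varphi)^{\circ}\qquad\text{for all } z\in\Cl{K}{G}.
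\end{equation}
We call $\varphi$ \emph{normalized} if $\varepsilon(z\varphi)=\varepsilon(z)$
for all $z$.

\begin{lem}\label{norm}
Given $\varphi$ as above, we have $|G|=|G'|$. Moreover, $G$ has a linear
character $\lambda$ such that $\alpha\varphi$ is normalized, where $\alpha$ is
the automorphism of $\Cl{R}{G}$ induced by $g\mapsto\lambda(g^{-1})g$.
\end{lem}

\begin{proof}
Let $\lambda$ be the irreducible character of $G$ for which $\lambda'$ is
principal. Then
\[
\Big(\sum_{g\in G}\lambda(g^{-1})g\Big)\varphi
=\frac{|G|}{\lambda(1)}\,e_{\lambda'}
=\frac{|G|}{\lambda(1)|G'|}\,\widehat{G'}
\]
has coefficients in $R$, so $\lambda(1)|G'|$ divides $|G|$. By symmetry $|G|$
divides $|G'|$. Hence $|G|=|G'|$ and $\lambda(1)=1$, and
$g\mapsto\lambda(g^{-1})g$ defines an automorphism of $RG$. The display now
says that $\widehat{G}\alpha\varphi=\widehat{G'}$. Applying $\alpha\varphi$ to
$z\widehat{G}=\varepsilon(z)\widehat{G}$ gives
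$\varepsilon(z\alpha\varphi)=\varepsilon(z)$.
\end{proof}

\begin{lem}\label{zeroone}
If $a_1,\dotsc,a_m\in R$ and $\sum|a_i|^2=\sum a_i$, then each $a_i$ is $0$
or $1$.
\end{lem}

\begin{proof}
For $b\in K$ let $T(b)$ be the average of the $b^\sigma$ over
$\sigma\in\mathrm{Gal}(K/\QQ)$. This group is abelian, so $T(|b|^2)$ is the
average of the numbers $|b^\sigma|^2$. If $0\neq b\in R$, their product is a
positive integer, and $T(|b|^2)\geq1$ by the inequality of arithmetic and
geometric means. Consequently, for $a\in R$, the number
\[
2\,T(|a|^2-a)=T(|a|^2)+T(|1-a|^2)-1
\]
is positive unless $a$ is $0$ or $1$, in which case it vanishes. By
hypothesis, these numbers for $a=a_1,\dotsc,a_m$ add up to zero.
\end{proof}

\section{Adapted rings}\label{Sec:Adapted}

Let $S$ be an integral domain of characteristic zero. It is
\emph{$G$-adapted} if every prime dividing $|G|$ is a nonunit of $S$. In that
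case
\begin{equation}\label{adapted}
S\cap\ZZ[1/|G|]=\ZZ ,
\end{equation}
because a ring containing a reduced fraction $k/l$ also contains $1/l$.

Fix an embedding of $K$ in a field $L$ containing $S$. An $S$-algebra
isomorphism $\psi\colon\Cl{S}{G}\to\Cl{S}{G'}$ extends $L$-linearly to the
centers of $LG$ and $LG'$, and again $e_\chi\psi=e_{\chi'}$ for a bijection
$\chi\mapsto\chi'$. We say that $\psi$ \emph{preserves the character degrees}
if $\chi'(1)=\chi(1)$ for all $\chi$. It is \emph{monomial} if there is a
bijection $C\mapsto C'$ between the classes of $G$ and of $G'$ such that each
$\widehat{C}\psi$ is $\widehat{C'}$ times a root of unity.

\begin{lem}[Saksonov]\label{int}
If $S$ is both $G$-adapted and $G'$-adapted, then the extension of $\psi$
restricts to an $R$-algebra isomorphism
$\varphi\colon\Cl{R}{G}\to\Cl{R}{G'}$.
\end{lem}

\begin{proof}
Let $C$ be the class of $g\in G$, and let $a(g,x)\in S$ be the coefficient of
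$x\in G'$ in $\widehat{C}\psi$. By \eqref{idem},
\[
a(g,x)=\frac{1}{|G'|}\sum_\chi\omega_\chi(g)\,\chi'(1)\,\chi'(x^{-1})
\;\in\;\frac{1}{|G'|}R .
\]
If $\sigma\in\mathrm{Gal}(K/\QQ)$ sends $\zeta$ to $\zeta^k$, then $g$ and
$g^k$ have the same centralizer, and the formula shows that
$a(g,x)^\sigma=a(g^k,x^k)\in S$. The monic polynomial
$\prod_\sigma(t-a(g,x)^\sigma)$ therefore has its coefficients in
$S\cap\ZZ[1/|G'|]=\ZZ$. So $a(g,x)\in R$. The same argument applies to
$\psi^{-1}$.
\end{proof}

\section{Nilpotent groups}\label{Sec:Nilpotent}

Let $1=Z_0\leq Z_1\leq\dotsb$ and $1=Z_0'\leq Z_1'\leq\dotsb$ be the upper
central series of $G$ and $G'$. The next lemma is the core of the proof.

\begin{lem}\label{main}
Let $\varphi\colon\Cl{R}{G}\to\Cl{R}{G'}$ be a normalized isomorphism. For
every $n\geq0$, it maps the set of class sums of $G$ supported in $Z_n$ onto
the set of class sums of $G'$ supported in $Z_n'$.
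\end{lem}

\begin{proof}
For $n=0$ this says that $1\varphi=1$. Assume the assertion for $n$. If
$z\in\Cl{R}{G}$ is supported in $Z_n$, then by linearity $z\varphi$ is
supported in $Z_n'$ and $\varepsilon_1(z\varphi)=\varepsilon_1(z)$.

Let $C$ be a class of $G$ in $Z_{n+1}$, and write
$u=\widehat{C}\varphi=\sum_{x\in G'}a_xx$. Since $C$ lies in a single coset of
$Z_n$, the element $z=\widehat{C}\widehat{C}^{\circ}$ is supported in $Z_n$.
By \eqref{circ} we have $z\varphi=uu^{\circ}$. Hence
\[
\sum_x|a_x|^2=\varepsilon_1(uu^{\circ})=\varepsilon_1(z)=|C|
=\varepsilon(u)=\sum_xa_x .
\]
By Lemma~\ref{zeroone}, $u=\widehat{X}$ for a subset $X$ of $G'$. As $u$ is
central and nonzero, $X$ is a union of distinct classes $D_1,\dotsc,D_r$ with
$r\geq1$.

No terms cancel in the product $\widehat{X}\widehat{X}^{\circ}=z\varphi$, so
$xy^{-1}\in Z_n'$ for all $x,y\in X$. In particular each $x\in X$ is congruent
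to all its conjugates modulo $Z_n'$, which means that $X\subseteq Z_{n+1}'$.

Our assumptions are symmetric in $\varphi$ and $\varphi^{-1}$, so the argument
just given for $C$ applies to each $D_i$. It shows that
$\widehat{D_i}\varphi^{-1}$ is a nonempty sum of class sums. But
\[
\widehat{D_1}\varphi^{-1}+\dotsb+\widehat{D_r}\varphi^{-1}=\widehat{C}
\]
is a single class sum. Thus $r=1$, and $\widehat{C}\varphi$ is a class sum
supported in $Z_{n+1}'$. By symmetry, every class sum supported in $Z_{n+1}'$
arises in this way.
\end{proof}

\begin{thm}[Hertweck]\label{nilthm}
If $G$ and $G'$ are finite nilpotent groups and $S$ is $G$-adapted, then every
$S$-algebra isomorphism $\psi\colon\Cl{S}{G}\to\Cl{S}{G'}$ is monomial and
preserves the character degrees.
\end{thm}

\begin{proof}
We first check that $S$ is $G'$-adapted. Otherwise $G'$ has a Sylow subgroup
$P\neq1$ whose order is invertible in $S$. As $P$ is normal, $\widehat{P}/|P|$
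is an idempotent of $\Cl{S}{G'}$ different from $0$ and $1$. Its preimage in
$\Cl{S}{G}$ is the sum of some, but not all, of the $e_\chi$. The coefficient
of $1$ in this preimage is the corresponding sum of the $\chi(1)^2/|G|$. It
lies strictly between $0$ and $1$, contrary to \eqref{adapted}.

Now let $\varphi$ be given by Lemma~\ref{int}, and let $\lambda$ and $\alpha$
be given by Lemma~\ref{norm}. Apply Lemma~\ref{main} to $\alpha\varphi$, with
$n$ so large that $Z_n=G$ and $Z_n'=G'$. We obtain a bijection $C\mapsto C'$
of classes with $\widehat{C}\alpha\varphi=\widehat{C'}$, that is,
\[
\widehat{C}\psi=\lambda(g)\,\widehat{C'}\qquad(g\in C).
\]
So $\psi$ is monomial. Since $1\psi=1$, it follows that $\psi$ preserves
$\varepsilon_1$. Evaluating at $e_\chi$ gives
$\chi(1)^2/|G|=\chi'(1)^2/|G'|$, and $|G|=|G'|$ yields $\chi(1)=\chi'(1)$.
\end{proof}

As in \cite{Her}, the theorem has a consequence for character tables.

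\begin{cor}
For finite nilpotent groups $G$ and $G'$, the rings $\Cl{\ZZ}{G}$ and
$\Cl{\ZZ}{G'}$ are isomorphic precisely when the two groups have the same
character table.
\end{cor}

\begin{proof}
If the rings are isomorphic, Lemma~\ref{norm} provides a normalized
isomorphism over $R$. It matches the class sums by Lemma~\ref{main}, so it
preserves the class lengths and, by \eqref{idem}, the numbers
$\omega_\chi(g)$. It preserves the degrees by Theorem~\ref{nilthm}. Hence it
preserves the values $\chi(g)=\omega_\chi(g)\chi(1)/|C|$.

Conversely, a character table determines the degrees and the class lengths,
and so the $\omega_\chi(g)$. If the two tables agree under
$\chi\mapsto\chi'$, then by \eqref{idem} the $K$-algebra isomorphism
$e_\chi\mapsto e_{\chi'}$ matches the class sums, and so maps $\Cl{\ZZ}{G}$
onto $\Cl{\ZZ}{G'}$.
\end{proof}

\end{document}
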